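\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\title{An absolute regularization time for the super-critical SQG equation with symmetric one-signed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We consider the surface quasi-geostrophic equation with dissipation $\Lambda^\alpha$, for any $0<\alpha\le1$. We prove that every nonnegative, centrally symmetric, admissible weak solution in a periodic channel is smooth after a time that does not depend on the initial datum. After that time its gradient is bounded linearly by its $L^2$ norm, although the Reynolds number can still be arbitrarily large. Without any sign condition, the same holds on an explicit cone of even periodic data, with a time that does not depend on the amplitude. The proof combines a decay estimate for the ratio of the two quadratic invariants, an energy--Casimir inequality and a virial inequality, all uniform in the amplitude.

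\section{Introduction}

We are concerned with the dissipative surface quasi-geostrophic equation
\[
(SQG)_\alpha:\quad
\left\{\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\alpha\theta=0,\\
&u=\mathcal R^\perp\theta=(-\partial_y\Lambda^{-1}\theta,\ \partial_x\Lambda^{-1}\theta),
\end{aligned}\right.
\]
where $\Lambda=(-\Delta)^{1/2}$. We take $\nu=1$, and $\theta$ has mean zero on the torus
\[
\TT=(\RR/2\pi\ell\ZZ)\times(\RR/2\pi\ZZ),\qquad \ell>0 .
\]
The equation describes the surface temperature of a rapidly rotating stratified fluid. Since the work of Constantin, Majda and Tabak \cite{CMT} it has also served as a test case for the regularity problem of three-dimensional flows. Global weak solutions were constructed by Resnick \cite{Res}.

In the sub-critical case $\alpha>1$, smooth solutions are global \cite{Res,CW1}. In the critical case $\alpha=1$ this was proved by Caffarelli and Vasseur \cite{CV} and by Kiselev, Nazarov and Volberg \cite{KNV}. The gradient bound of \cite{KNV} is doubly exponential in $\|\theta_0\|_{L^\infty}$. Lazar \cite{Laz1,Laz2} constructed weak solutions of the critical equation from bounded oscillating data of infinite energy, a class that contains the bounded periodic functions of mean zero.

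In the super-critical case $0<\alpha<1$, a bound in $C^\beta$ with $\beta>1-\alpha$ implies smoothness \cite{CW2}, but the conservation laws give no such bound. The introduction of \cite{Laz2} singles out the question whether bounded weak solutions become regular after a short time. Regularity after a \emph{long} time was proved by Silvestre \cite{Sil} for $\alpha$ close to $1$, and by Dabkowski \cite{Dab} and Kiselev \cite{Kis} for all $\alpha$. Coti Zelati and Vicol \cite{CZV} bound the waiting time by $C\|\theta_0\|_{L^\infty}^{\alpha/(1-\alpha)}$. On a fixed torus, exponential decay reduces it to the order of $\log\|\theta_0\|_{L^\infty}$. These times all tend to infinity with the amplitude, and when they are reached the Reynolds number has dropped to order one.

In this paper we remove the dependence on the amplitude, and even on the datum, in natural invariant classes of large solutions. Regularity is obtained while the nonlinearity is still arbitrarily strong compared with the dissipation. The solution is first drawn, in bounded time, into a fixed relative neighborhood of the shear flow $\cos y$. The shear then destroys the remainder at a rate that increases as the remainder shrinks, so that this second phase also takes bounded time.

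The ingredients have the following antecedents. The quotient used in the first phase is the analogue of the Dirichlet quotient of Foias and Saut \cite{FS}, which underlies the selective decay principle \cite{MW}. Our Lyapunov functional is a time-dependent form of Arnold's \cite{Arn}. Bounding low frequencies on time average and leaving high ones to the dissipation is the strategy of Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. Lin and Xu \cite{LX} applied it to the Kolmogorov flow of the Navier--Stokes equations, and commutators like ours appear for that flow in \cite{BW,WZ}. The nonlinear results of \cite{LX,WZZ,CJWZ} concern perturbations that vanish with the viscosity. For $(SQG)_\alpha$, linear enhanced dissipation near the sinusoidal shear was proved by Li and Zhao \cite{LZ}.

Sections 2 and 3 contain the definitions and some Fourier estimates. In Section 4 we check that admissible solutions exist. Section 5 treats the first phase and Section 6 the second.

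Throughout, $0<\alpha\le1$, and $C,c$ are positive constants that depend only on $\alpha$ and $\ell$. Measures on tori are normalized. We write $\|f\|$ for the $L^2$ norm and $\|f\|_s=\|\Lambda^sf\|$. Frequencies are $\xi=(k,\eta)\in\ell^{-1}\ZZ\times\ZZ$, and $f_{\ne}$ is $f$ minus its average in $x$. We set
\begin{align*}
X_0&=\{f\in L^2(\TT;\RR):\ \textstyle\int f=0,\ f(-x,-y)=f(x,y)\},\\
X_1&=\{f\in X_0:\ f(x,\pi-y)=-f(x,y)\}.
\end{align*}
A solution in $X_1$ is the odd extension of a centrally symmetric solution in the channel $\Omega=\{|y|<\pi/2\}$ with the Dirichlet Laplacian. The pair $(X,\lambda)$ always denotes one of
\[
X=X_0,\quad \ell<1,\quad\lambda=\min(2,\ell^{-1});\qquad\quad
X=X_1,\quad \ell>0,\quad\lambda=\min\big(2,\sqrt{1+\ell^{-2}}\big).
\]
Finally $q(f)=\|f\|^2/\|f\|_{-1/2}^2$. This number does not change when $f$ is multiplied by a constant.

\begin{theo}\label{main}
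Let $0<\alpha\le1$. There is $\kappa=\kappa(\alpha)>0$ with the following property. Let $\theta$ be an admissible weak solution of $(SQG)_\alpha$ (Definition \ref{adm}) with values in $X$. In each of the two cases below, $\theta$ is smooth on $(T,\infty)\times\TT$, and for all $t>T$
\begin{gather}
\|\nabla\theta(t)\|_{L^\infty}+\|\theta(t)\|_{10}\le C\|\theta(t)\|,\label{m1}\\
\|\theta_{\ne}(t)\|\le C\exp\big(-c\|\theta(t)\|^\kappa\big).\label{m2}
\end{gather}

$\bullet$ If $X=X_1$ and $\theta\ge0$ in $\Omega$, one can take $T$ depending only on $\alpha$ and $\ell$.

$\bullet$ If $\theta$ has a datum $\theta_0\ne0$ with $q_0=q(\theta_0)<\lambda$, one can take $T=C/(\lambda-q_0)$. If moreover $q_0-1\le c$, smoothness and \eqref{m1} hold with $T=C(q_0-1)^\kappa$.
\end{theo}

\begin{remark}
The solution need not be small at time $T$. By \eqref{lower} below, $\|\theta(T)\|\ge e^{-q_0^\alpha T}\|\theta_0\|_{-1/2}$, which is proportional to the amplitude of the datum. Thus \eqref{m1} is a large-data estimate also for $\alpha=1$. For viscosity $\nu$ and periods $2\pi\ell L$ and $2\pi L$, the time is $TL^\alpha/\nu$. Rapidly oscillating data in these classes therefore become smooth after a short time, whatever their size.
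\end{remark}

\begin{remark}
We do not decide whether singularities form before time $T$, so the theorem does not settle the global regularity problem. Central symmetry is needed in Lemma \ref{casimir}, and we do not know how to remove it. Symmetry alone does not imply \eqref{m1}, as the solutions $e^{-n^\alpha t}\cos ny$ with $n$ odd show.
\end{remark}

\section{The spaces $X$ and admissible solutions}

A function in $X_1$ has zero average in $y$ for almost every $x$. Hence in both cases every $f\in X$ decomposes as
\begin{equation}\label{gap}
f=a\cos y+f^\perp,\qquad \operatorname{supp}\widehat{f^\perp}\subset\{|\xi|\ge\lambda\},\qquad
\|f\|^2-\|f\|_{-1/2}^2\ge(1-\lambda^{-1})\|f^\perp\|^2 .
\end{equation}
In particular $\|f\|_s$ is nondecreasing in $s$ on $X$. With $\delta_hf=f(\cdot+h)-f$, we write
\[
\cE(f,g)=\langle\Lambda^{\alpha/2}f,\Lambda^{\alpha/2}g\rangle
=c_\alpha\int_\TT\int_{\RR^2}\frac{\delta_hf\,\delta_hg}{|h|^{2+\alpha}}\,dh .
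\]

\begin{defi}\label{adm}
An admissible solution is a mean-zero distributional solution
\[
\theta\in C_w((0,\infty),L^2)\cap L^\infty_{loc}((0,\infty),L^\infty)\cap L^2_{loc}((0,\infty),H^{\alpha/2})
\]
such that, for every open interval $I\subset(0,\infty)$ and every $\Phi(t,r)\in C^2(I\times\RR)$ convex in $r$,
\begin{equation}\label{ent}
\frac d{dt}\int\Phi(t,\theta)+\cE\big(\theta,\Phi_r(t,\theta)\big)\le\int\Phi_t(t,\theta)\qquad\text{in }\mathcal D'(I).
\end{equation}
It has datum $\theta_0$ if $\theta(t)\to\theta_0$ in $L^2$ as $t\downarrow0$. A time $s>0$ is good if $\theta(t)\to\theta(s)$ in $L^2$ as $t\downarrow s$.
\end{defi}

Put $\cH(t)=\|\theta(t)\|_{-1/2}^2$. An admissible solution satisfies
\begin{equation}\label{bal}
\frac d{dt}\|\theta\|^2\le-2\|\theta\|_{\alpha/2}^2,\qquad \cH'=-2\|\theta\|_{(\alpha-1)/2}^2 .
\end{equation}
The first relation is \eqref{ent} for $\Phi=r^2$. For the second, $\partial_t\theta\in L^\infty_{loc}H^{-1}$ can be paired with $\Lambda^{-1}\theta\in L^\infty_{loc}H^1$, and $u\cdot\nabla\Lambda^{-1}\theta=0$.

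By \eqref{bal}, $\|\theta(t)\|^2$ agrees almost everywhere with a right-continuous nonincreasing function. By weak continuity it never exceeds that function. It follows that almost every time is good. A differential inequality for an $L^2$-continuous functional of $\theta$ can be integrated from any good time to almost every later time. The resulting upper bounds on $L^2$ norms extend to all later times by weak continuity. We use this without further comment.

We also need two classical facts. First, mean-zero data in $H^{10}$ generate unique local solutions $v\in C_tH^{10}$, which continue as long as their norm is bounded. For $m\ge10$ the Kato--Ponce inequality gives
\begin{equation}\label{local}
\frac d{dt}\|v\|_m^2+2\|v\|_{m+\alpha/2}^2\le C_m\|v\|_{10}\|v\|_m^2
\end{equation}
(see \cite{CC,Ju}). Each use of \eqref{local} gains $\alpha/2$ derivatives, so $v$ is smooth after the initial time. Second, testing the equation of an admissible solution with $v$ and using \eqref{bal} gives the weak--strong estimate
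\begin{equation}\label{ws}
\frac d{dt}\|\theta-v\|^2+2\|\theta-v\|_{\alpha/2}^2\le2\|\nabla v\|_{L^\infty}\|\theta-v\|^2 .
\end{equation}

\section{Commutator and uncertainty inequalities}\label{sec3}

In this section functions are complex valued and depend on $y\in\RR/2\pi\ZZ$ only. Let $D=-i\partial_y$ and $\langle\eta\rangle=1+|\eta|$. Fix $k\in\ell^{-1}\ZZ\setminus\{0\}$; no constant will depend on $k$. If $X=X_\iota$, set
\[
g(\eta)=\big(k^2+\max(\eta^2,\iota)\big)^{-1/2},\qquad g_0=g(0)\le\lambda^{-1},\qquad G=g(D),\qquad B=1-G .
\]
Then $B\ge1-\lambda^{-1}$, and $G$ acts as $\Lambda^{-1}$ on the $k$-th Fourier coefficient in $x$ of any element of $X$. We write
\[
Y(z)=\|\langle D\rangle G^{3/2}z\| .
\]

\begin{lemm}\label{comm}
For $h\in H^3$,
\begin{align}
\|G^{\pm3/2}hz\|&\le C\|h\|_{H^3}\|G^{\pm3/2}z\|,\label{c1}\\
\|G^{-3/2}[G,h]z\|&\le C\|h\|_{H^3}Y(z),\label{c2}\\
\|[G^{3/2},h]z\|&\le Cg_0^2\|h\|_{H^3}Y(z).\label{c3}
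\end{align}
\end{lemm}

\noindent{\bf Proof.} Let $g=g(\eta)$, $\tilde g=g(\tilde\eta)$ and $j=\eta-\tilde\eta$. The function $1/g$ is $1$-Lipschitz and at least $1$, so $g/\tilde g\le\langle j\rangle$. Moreover
\[
|g-\tilde g|=\frac{g^2\tilde g^2\,|g^{-2}-\tilde g^{-2}|}{g+\tilde g}\le\langle j\rangle^2\langle\tilde\eta\rangle(g\tilde g)^{3/2},
\qquad|g^{3/2}-\tilde g^{3/2}|\le\tfrac32g_0^{1/2}|g-\tilde g| .
\]
The three bounds follow from Young's convolution inequality, since $\sum\langle j\rangle^2|\hat h(j)|\le C\|h\|_{H^3}$. \qed

\medskip
Let now $U,V$ be real functions with
\begin{equation}\label{UV}
\|U-\sin y\|_{H^9}+\|V-\sin y\|_{H^9}\le C\sigma,
\end{equation}
where $\sigma>0$ is small, depending only on $\alpha$ and $\ell$.

\begin{lemm}\label{unc}
We have $Y(z)+\|Gz\|\le C\big(\|U'z\|+\|DG^{3/2}z\|\big)$.
\end{lemm}

\noindent{\bf Proof.} Write $S=\|U'z\|$, $Y=Y(z)$ and $z=\hat z(0)+z_1$. Since $U'$ is close to $\cos y$, we have $\|G^{3/2}U'\|\ge cg(1)^{3/2}\ge cg_0^{3/2}$. By \eqref{c1},
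\[
cg_0^{3/2}|\hat z(0)|\le\|G^{3/2}U'z\|+\|G^{3/2}U'z_1\|\le S+C\|DG^{3/2}z\| .
\]
This gives the bound on $Y$.

Next let $\varphi=G^{3/2}z$. As $U'^2-UU''\ge1/2$, an integration by parts gives
\[
\tfrac12\|\varphi\|^2\le2\|U'\varphi\|^2+2\int UU'\re(\bar\varphi\varphi')\le C\|U'\varphi\|\,Y .
\]
By \eqref{c3}, $\|U'\varphi\|\le Cg_0^{3/2}(S+Y)$. Since $1/g(\eta)\le1/g_0+|\eta|$, we conclude that
\[
\|Gz\|^2\le g_0^{-1}\|\varphi\|^2+Y^2\le C(S+Y)^2 .
\]
\qed

\medskip
The linearization of the transport term at a shear flow will be described by $L=U-VG$. Set
\[
A=U'D+DU',\qquad\cV(f)=2\re\langle ABf,\,iBLf\rangle .
\]
Along $\partial_tf=-iLf$, the derivative of $\langle ABf,Bf\rangle$ is $-\cV(f)$.

\begin{prop}\label{virial}
If $\sigma$ is small enough, then $\cV(f)\ge c\|G^{3/2}f\|^2$ for every trigonometric polynomial $f$.
\end{prop}

\noindent{\bf Proof.} Let $z=Bf$ and $e=U-V$, and keep the notation $S,Y$. Since $L=UB+eG$, we have $\cV=\cV_0+\cV_1$ with
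\[
\cV_0=2\re\langle Az,iBUz\rangle,\qquad\cV_1=2\re\langle Az,iBeGf\rangle .
\]
Using $DU=UD-iU'$ and $[D,B]=0$, we find
\[
\cV_0=2\langle BU'z,U'z\rangle+2\re\langle Dz,W_Uz\rangle,
\]
where
\[
W_U=i(UGU'-U'GU)=i\big(U[G,U']-U'[G,U]\big).
\]
For $U=\sin y$ this operator is a Fourier multiplier:
\[
W_{\sin}=\tfrac12\big(e^{iy}Ge^{-iy}-e^{-iy}Ge^{iy}\big)=\tfrac12\big(g(D-1)-g(D+1)\big).
\]
For $\eta\ge1$ we have $g(\eta+1)^{-2}-g(\eta-1)^{-2}\ge3\eta$. As $g$ is even, it follows that
\[
\eta\big(g(\eta-1)-g(\eta+1)\big)\ge c\,\eta^2g(\eta)^3\qquad\text{for all }\eta\in\ZZ .
\]
By \eqref{c1}, \eqref{c2} and \eqref{UV}, $\|G^{-3/2}(W_U-W_{\sin})z\|\le C\sigma Y$. Hence
\begin{equation}\label{V0}
\cV_0\ge c\big(S^2+\|DG^{3/2}z\|^2\big)-C\sigma Y^2 .
\end{equation}

For $\cV_1$ we write $BeGf=eGz-[G,e]Gf$. We have $\|G^{3/2}Az\|\le CY$ and $Y(Gf)\le CY$, so by \eqref{c2} the second term contributes at most $C\sigma Y^2$. For the first, let $b=eU'$. Then $eA=bD+Db+ie'U'$, and therefore
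\[
\re\langle Az,ieGz\rangle=-\re\langle Dz,i[G,b]z\rangle+\re\langle e'U'z,Gz\rangle .
\]
Thus $|\cV_1|\le C\sigma(Y^2+S\|Gz\|)$. By \eqref{V0} and Lemma \ref{unc}, for small $\sigma$ we obtain $\cV\ge cY^2\ge c\|G^{3/2}f\|^2$. \qed

\section{The regularized equation and existence}

Theorem \ref{main} applies to every admissible solution, however it was constructed. Here we record that such solutions exist.

\begin{prop}
Every $\theta_0\in X\cap L^\infty$ is the datum of an admissible solution with values in $X$. If $X=X_1$ and $\theta_0\ge0$ in $\Omega$, the solution can be taken nonnegative in $\Omega$.
\end{prop}

\noindent{\bf Proof.} Replace $\Lambda^\alpha$ by $\Lambda^\alpha-\ep\Delta$ and $\theta_0$ by $e^{\ep\Delta}\theta_0$. This sub-critical problem has a unique global smooth solution $\theta^\ep$. It obeys the maximum principle and satisfies \eqref{ent}. The maps $\theta\mapsto\theta(-x,-y)$ and $\theta\mapsto-\theta(x,\pi-y)$ are symmetries of the equation, so $\theta^\ep(t)\in X$.

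On $X_1$, $e^{s\Delta}$ is the Dirichlet heat semigroup of $\Omega$, a positivity-preserving contraction. With $f_-=\max(-f,0)$, this gives $\int_\Omega f_-(f-e^{s\Delta}f)\le0$. Since
\[
\Lambda^\alpha=c\int_0^\infty(1-e^{s\Delta})s^{-1-\alpha/2}\,ds,
\]
the integral $\int_\Omega(\theta^\ep_-)^2$ is nonincreasing, and the sign is preserved.

The family $\theta^\ep$ is bounded in $L^\infty_tL^\infty\cap L^2_tH^{\alpha/2}$, and $\partial_t\theta^\ep$ is bounded in $L^\infty_tH^{-2}$. By the Aubin--Lions lemma, a subsequence converges to a weak solution, almost everywhere and in $C_{loc}([0,\infty),H^{-1})$. Inequality \eqref{ent} passes to the limit by Fatou's lemma, because the integrand of $\cE(\theta^\ep,\Phi_r(t,\theta^\ep))$ is nonnegative. Finally, $\|\theta(t)\|\le\|\theta_0\|$ and weak continuity give strong continuity at $t=0$. \qed

\section{Decay of the quotient}

For a nonzero $f\in X\cap H^{\alpha/2}$, let $\mu$ be the probability measure on frequencies proportional to $|\xi|^{-1}|\hat f(\xi)|^2$. Then $q=q(f)=\int|\xi|\,d\mu$. Define
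\begin{equation}\label{cov}
\Gamma(f)=\int(|\xi|-q)(|\xi|^\alpha-q^\alpha)\,d\mu
=\frac12\iint(|\xi|-|\xi'|)(|\xi|^\alpha-|\xi'|^\alpha)\,d\mu(\xi)\,d\mu(\xi') .
\end{equation}

\begin{lemm}\label{covlem}
We have $\Gamma(f)\ge c(\lambda-q)(q-1)$. If $f\in X_1$ and $f\ge0$ in $\Omega$, then
\[
\Gamma(f)\ge c\,q^\alpha(q-1).
\]
\end{lemm}

\noindent{\bf Proof.} Let $\mu_1=\mu(\{|\xi|=1\})$. In the double integral keep only the pairs in which one frequency has modulus $1$. By \eqref{gap},
\begin{equation}\label{mu1}
\Gamma(f)\ge\mu_1(\lambda^\alpha-1)(q-1).
\end{equation}
Since $q\ge\mu_1+\lambda(1-\mu_1)$, the first claim follows.

Assume now the sign condition. In the variable $y'=y+\pi/2$ the function $f$ is odd, and nonnegative for $0<y'<\pi$. On that interval $|\sin\eta y'|\le|\eta|\sin y'$, and hence
\[
|\hat f(k,\eta)|\le|\eta|\,|\hat f(0,1)| .
\]
If $q\le4$, Markov's inequality then gives $\frac12\le\mu(\{|\xi|\le8\})\le C\mu_1$, and we conclude by \eqref{mu1}.

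If $q>4$, let $r=5/q<\pi/2$ and view $f$ as a function on $\RR^2$. A disc of radius $r$ centered in $\Omega$ meets at most one wall. The part of the disc beyond that wall reflects into the part inside $\Omega$, so the integral of $f$ over the disc is nonnegative. By oddness, $\langle f,\mathbf 1_{B_r}*f\rangle\ge0$. In Fourier variables this reads
\[
\int J_1(r|\xi|)\,d\mu\ge0 ,
\]
where $J_1$ is the Bessel function. We have $|J_1|\le1$, and $J_1\le-c$ on $[4,6]$, an interval that lies between its first two positive zeros. Therefore $\mu(\{||\xi|-q|>q/5\})\ge c$. The first formula in \eqref{cov} gives $\Gamma(f)\ge cq^{1+\alpha}$. \qed

\begin{prop}\label{quot}
Let $\theta\not\equiv0$ be an admissible solution with values in $X$. Then $\theta(t)\ne0$ for all $t>0$, and $q(t)=q(\theta(t))$ satisfies $q(t)\le q(s)$ whenever $s$ is good and $t\ge s$. In addition:

$\bullet$ If $X=X_1$ and $\theta\ge0$ in $\Omega$, then $q(t)\le1+\ep^2$ for $0<\ep<1$ and $t\ge C(1+|\log\ep|)$.

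$\bullet$ If $\theta$ has a datum with $q_0<\lambda$, then $q(t)-1\le(q_0-1)e^{-c(\lambda-q_0)t}$.
\end{prop}

\noindent{\bf Proof.} On the interval where $\cH>0$, \eqref{bal} gives, in the sense of distributions,
\[
q'\le-2\int|\xi|^{1+\alpha}d\mu+2q\int|\xi|^\alpha d\mu=-2\Gamma(\theta).
\]
This proves the monotonicity. By Jensen's inequality $\cH'\ge-2q^\alpha\cH$, so that
\begin{equation}\label{lower}
e^{-2q(s)^\alpha(t-s)}\cH(s)\le\cH(t)\le\cH(s),
\end{equation}
and $\cH$ never vanishes. When there is a datum, one may take $s=0$.

The second bullet follows from Lemma \ref{covlem}. Under the sign condition, the same lemma shows that the monotone representative of $q-1$ spends a time at most $C(1+2^j)^{-\alpha}$ in $[2^j,2^{j+1}]$. Summing over the integers $j$ with $2^{j+1}\ge\ep^2$ proves the first bullet. \qed

\section{Regularity, the case where $q$ is close to $1$}

Set $\gamma=\alpha^2/160$. This section proves the following statement, from which Theorem \ref{main} follows.

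\begin{prop}\label{near}
There are constants $\ep_*,t_1,C_*>0$, with $C_*\ep_*^{\gamma^2/4}<t_1$, such that the following holds. Let $\theta\not\equiv0$ be admissible with values in $X$. Let $s_0$ be a good time with $q(s_0)\le1+\ep^2$, where $0<\ep\le\ep_*$. Then \eqref{m1} holds for
\[
C_*\ep^{\gamma^2/4}\le t-s_0\le t_1 .
\]
If $\ep=\ep_*$, then \eqref{m2} holds on the same interval.
\end{prop}

The constants are chosen small in the order $\sigma$, $t_1$, $\ep_*$.

\subsection{Towards the energy inequality}

Shift time so that $s_0=0$, and let $M=\sqrt{2\cH(0)}$. Write $\theta=a(t)\cos y+\theta^\perp$. By \eqref{gap}, Proposition \ref{quot} and \eqref{lower},
\[
\|\theta^\perp(t)\|\le C\ep M,\qquad|a(t)^2-M^2|\le C(t+\ep^2)M^2 .
\]
The function $a$ is continuous, so it keeps its sign on $[0,t_1]$. After translating $y$ by $\pi$ if necessary, $a>0$. Then $\rho=\theta/M$ satisfies \eqref{ent}, \eqref{bal} and
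\begin{equation}\label{rho}
\partial_t\rho+M\mathcal R^\perp\rho\cdot\nabla\rho+\Lambda^\alpha\rho=0,\qquad
\|\rho(t)-\cos y\|\le C(\ep+t)\le\sigma\quad(0\le t\le t_1).
\end{equation}
The number $M$ is the Reynolds number. No constant below depends on it.

\begin{defi}
A reference shear on $[s,t_1]$ is a solution $\Theta(t,y)\in X$ of $\partial_t\Theta+\Lambda^\alpha\Theta=0$ with $\|\Theta(t)-\cos y\|_{10}\le\sigma$ on that interval. We write $\Psi=\Lambda^{-1}\Theta$.
\end{defi}

A reference shear solves the equation in \eqref{rho} for every $M$.

\begin{lemm}\label{casimir}
For every reference shear there is $F\in C^2([s,t_1]\times\RR)$ such that
\[
F(t,\Theta)=\Psi,\qquad|F_r-1|\le C\sigma,\qquad|F_{rr}|+|F_{rt}|\le C .
\]
\end{lemm}

\noindent{\bf Proof.} An even function $f=\sum_{n\ge1}a_n\cos ny$ equals $P_f(\cos y)$, where $P_f=\sum a_nT_n$ and the $T_n$ are the Chebyshev polynomials. Markov's inequality $|T_n^{(j)}|\le n^{2j}$ on $[-1,1]$ gives $\|P_f\|_{C^2[-1,1]}\le C\|f\|_5$. Extend $P_f$ to $\RR$ by a fixed bounded linear extension operator, and put
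\[
p(t,r)=r+P_{\Theta(t)-\cos}(r),\qquad\tilde p(t,r)=r+P_{\Psi(t)-\cos}(r).
\]
The first two time derivatives of $\Theta$ and $\Psi$ are continuous and bounded in $H^8$. So $p$ and $\tilde p$ are $C^2$ with bounded first and second derivatives, and $|p_r-1|+|\tilde p_r-1|\le C\sigma$. We take $F(t,\cdot)=\tilde p(t,\cdot)\circ p(t,\cdot)^{-1}$. \qed

\subsection{The energy inequality}

\begin{prop}\label{energy}
Let $s\in[0,t_1)$ be good, let $\Theta$ be a reference shear on $[s,t_1]$, and let $w=\rho-\Theta$. Then
\[
\sup_{s\le t\le t_1}\|w(t)\|^2+\int_s^{t_1}\|w\|_{\alpha/2}^2\,dt\le C\|w(s)\|^2 .
\]
\end{prop}

\noindent{\bf Proof.} Let $\Phi(t,r)=\int_0^rF(t,r')\,dr'$, which is convex in $r$. We omit the variable $t$ and define
\[
\cJ=\|\rho\|_{-1/2}^2-\|\Theta\|_{-1/2}^2=2\langle\Psi,w\rangle+\|w\|_{-1/2}^2,\qquad
\mathcal F=\int\big(\Phi(\rho)-\Phi(\Theta)\big)-\tfrac12\cJ .
\]
Since $F(\Theta)=\Psi$, the terms of $\mathcal F$ that are linear in $w$ cancel, and
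\[
\mathcal F=\tfrac12\big(\|w\|^2-\|w\|_{-1/2}^2\big)+O(\sigma\|w\|^2).
\]
Write $w=a\cos y+w^\perp$. As $\|w\|\le2\sigma$, we have $\cJ=a+O(\sigma\|w\|)$. So by \eqref{gap}, for small $\sigma$,
\begin{equation}\label{coer}
c\|w\|^2\le\mathcal F+\cJ^2\le C\|w\|^2 .
\end{equation}
By \eqref{bal}, $|\cJ'|\le C\|w\|$, and hence $|(\cJ^2)'|\le C\|w\|^2$.

Let $Z=F(\rho)-F(\Theta)$, so that $F(\rho)-\Lambda^{-1}\rho=Z-\Lambda^{-1}w$. From \eqref{ent} and \eqref{bal},
\begin{align*}
\mathcal F'&\le\int\big(\Phi_t(\rho)-\Phi_t(\Theta)\big)-\cE\big(\rho,F(\rho)-\Lambda^{-1}\rho\big)\\
&=-\cE(w,Z)+\|w\|_{(\alpha-1)/2}^2+\int\Big(\Phi_t(\rho)-\Phi_t(\Theta)-Z\Lambda^\alpha\Theta+w\Lambda^\alpha\Psi\Big).
\end{align*}
By Taylor's formula the last integrand is
\[
\big(F_t(\Theta)-F_r(\Theta)\Lambda^\alpha\Theta+\Lambda^\alpha\Psi\big)w+O(w^2).
\]
The coefficient of $w$ is the time derivative of $F(t,\Theta)-\Psi$, so it vanishes.

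It remains to bound $\cE(w,Z)$ from below. We have $Z=\zeta(\Theta,w)$ with $\zeta(r,r')=F(r+r')-F(r)$. This function satisfies $\partial_{r'}\zeta\ge3/4$ and $|\partial_r\zeta|\le C|r'|$. Therefore
\[
\delta_hw\,\delta_hZ\ge\tfrac34(\delta_hw)^2-C|w||\delta_h\Theta||\delta_hw|\ge\tfrac12(\delta_hw)^2-Cw^2\min(1,|h|^2),
\]
and $\cE(w,Z)\ge\frac12\|w\|_{\alpha/2}^2-C\|w\|^2$. Altogether,
\[
(\mathcal F+\cJ^2)'+\tfrac12\|w\|_{\alpha/2}^2\le C\|w\|^2 .
\]
We conclude with \eqref{coer} and Gronwall's lemma. \qed

\subsection{The virial inequality}

On time average, the low frequencies of $w_{\ne}$ are smaller than Proposition \ref{energy} alone shows.

\begin{prop}\label{mix}
In the setting of Proposition \ref{energy}, suppose that $\|w(s)\|\le\delta$ and that $d=\max(\delta,1/M)\le1$. Then
\[
\int_s^{t_1}\|w_{\ne}\|_{-3/2}^2\,dt\le C\delta^2d^{\alpha/8}.
\]
\end{prop}

\noindent{\bf Proof.} The functions $U=-\partial_y\Psi$ and $V=-\partial_y\Theta$ satisfy \eqref{UV}, and
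\[
\partial_tw+M\partial_x\big(Uw-V\Lambda^{-1}w\big)+M\dv(w\mathcal R^\perp w)+\Lambda^\alpha w=0 .
\]
Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $N\ge1$ let $P=\chi(\Lambda/N)$ and $f=Pw$. Denote Fourier coefficients in $x$ by an index $k$. For $k\ne0$, with the operators of Section \ref{sec3} attached to $k$,
\[
\partial_tf_k=-iMk\big(Lf_k+[P,L]w_k\big)-M\big(P\dv(w\mathcal R^\perp w)\big)_k-(\Lambda^\alpha f)_k .
\]
Consider the Lipschitz function of time
\[
\mathcal I=\sum_{k\ne0}k^{-1}\langle ABf_k,Bf_k\rangle,\qquad|\mathcal I|\le CN\|w\|^2 .
\]
The term $-iMkLf_k$ contributes $-M\sum_k\cV(f_k)$ to $\mathcal I'$. By Proposition \ref{virial}, this is at most $-cM\|f_{\ne}\|_{-3/2}^2$.

The other terms are controlled by three bounds. First,
\[
\Big(\sum_k\|ABf_k\|^2\Big)^{1/2}\le C\|f\|_1\le C\min\big(N\|w\|,\,N^{1-\alpha/2}\|w\|_{\alpha/2}\big),
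\]
and the same holds with $\partial_tA$ in place of $A$. Second, $[P,L]=[P,U]-[P,V]G$ has norm at most $C/N$ on $L^2$, because the symbol of $P$ is $(C/N)$-Lipschitz. Third, by Bernstein's inequality,
\[
\|P\dv(w\mathcal R^\perp w)\|\le CN^2\|w\mathcal R^\perp w\|_{L^1}\le CN^2\|w\|^2 .
\]
Dividing by $M$, we get
\[
c\|f_{\ne}\|_{-3/2}^2\le-\frac{\mathcal I'}M+C\Big(N^{-\alpha/2}\|w\|_{\alpha/2}^2+N^3\|w\|^3+\frac{N^2}M\|w\|^2\Big).
\]
Also $\|w-f\|_{-3/2}^2\le CN^{-3}\|w\|^2$. We integrate in time and use Proposition \ref{energy}:
\[
\int_s^{t_1}\|w_{\ne}\|_{-3/2}^2\,dt\le C\delta^2\big(N^{-\alpha/2}+N^3\delta+N^2/M\big).
\]
Now take $N=d^{-1/4}$. \qed

\subsection{Two iterations}

The first lemma replaces a reference shear by a much better one, after a short wait.

\begin{lemm}\label{step}
There is $d_*>0$, with $d_*^\gamma\le1/2$, such that the following holds. In the setting of Proposition \ref{mix}, suppose that $d\le d_*$ and $s+d^\gamma\le t_1$. Then there are a good time $s'\in(s,s+d^\gamma)$ and a function $\phi(y)\in X$ with
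\[
\|\phi\|_{10}\le C\delta^{3/4},\qquad\|\rho(s')-\Theta(s')-\phi\|\le\delta d^\gamma .
\]
\end{lemm}

\noindent{\bf Proof.} Let $K=d^{-\alpha/40}$, and let $\Pi$ be the projection onto the frequencies $k=0$, $|\eta|\le K$. Then
\[
\|w-\Pi w\|^2\le K^3\|w_{\ne}\|_{-3/2}^2+K^{-\alpha}\|w\|_{\alpha/2}^2 .
\]
We have $K^3d^{\alpha/8}=d^{\alpha/20}\le d^{4\gamma}=K^{-\alpha}$. By Propositions \ref{energy} and \ref{mix}, the time integral of the left side is at most $C\delta^2d^{4\gamma}$. So at some good time $s'\in(s,s+d^\gamma)$,
\[
\|w-\Pi w\|^2\le C\delta^2d^{3\gamma}\le\delta^2d^{2\gamma}.
\]
Take $\phi=\Pi w(s')$. Since $d\ge\delta$, we have $\|\phi\|_{10}\le CK^{10}\delta\le C\delta^{3/4}$. \qed

\medskip
The second lemma shows that a weak solution which is close enough in $L^2$ to a smooth function becomes smooth. It repeats a splitting of Calder\'on's type \cite{Cal} infinitely many times.

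\begin{lemm}\label{epsreg}
There is $c_1>0$ such that the following holds. Let $\bar M\ge\max(M,1)$ and $\tau=c_1/\bar M$. Let $s$ be good, and suppose that $\|\rho(s)-v\|\le\delta$ for some $v\in X$ with $\|v\|_{10}\le1$, where $\delta^\gamma\le c_1\tau$. Then
\[
\|\rho(t)\|_{10}\le3\qquad\text{for }s+\tau/2\le t\le s+\tau .
\]
\end{lemm}

\noindent{\bf Proof.} Let $\delta_0=\delta$ and $\delta_{n+1}=\delta_n^{1+\gamma}$. For small $c_1$ we have $\delta_{n+1}\le\delta_n/2$ and $\sum\delta_n^\gamma\le C\delta^\gamma\le\tau/2$. We construct good times $r_n\le s+\sum_{j<n}\delta_j^\gamma$, and $H^{10}$ solutions $v_n$ of the equation in \eqref{rho} on $[r_n,s+\tau]$, such that
\begin{equation}\label{ind}
\|\rho(r_n)-v_n(r_n)\|\le\delta_n,\qquad\|v_n(t)\|_{10}\le1+C\sum_{j<n}\delta_j^{3/4}+CM(t-s)<3 .
\end{equation}
We start with $r_0=s$ and $v_0(s)=v$. By \eqref{local}, a solution satisfies $\frac d{dt}\|v_n\|_{10}\le CM$ as long as $\|v_n\|_{10}\le3$. So for small $c_1$ it suffices to check the second bound in \eqref{ind} at $t=r_n$.

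Given $v_n$, put $w=\rho-v_n$. Since $M\tau\le c_1$, estimate \eqref{ws} gives
\begin{equation}\label{wsn}
\sup_{[r_n,s+\tau]}\|w\|^2+\int_{r_n}^{s+\tau}\|w\|_{\alpha/2}^2\,dt\le C\delta_n^2 .
\end{equation}
Let $Q$ be the projection onto $|\xi|\le\delta_n^{-\alpha/40}$. As in Lemma \ref{step}, there is a good time $r_{n+1}\in(r_n,r_n+\delta_n^\gamma)$ at which
\[
\|w-Qw\|^2\le C\delta_n^{2+3\gamma}\le\delta_{n+1}^2,\qquad\|Qw\|_{10}\le C\delta_n^{3/4}.
\]
Let $v_{n+1}$ be the solution equal to $v_n+Qw$ at that time. It satisfies \eqref{ind}.

All the $r_n$ are at most $s+\tau/2$. By \eqref{wsn}, $v_n(t)\to\rho(t)$ in $L^2$ for $t\in[s+\tau/2,s+\tau]$, and the bound in $H^{10}$ passes to the limit. \qed

\subsection{Proof of Proposition \ref{near}}

Let $\Theta_0=e^{-t}\cos y$. By \eqref{rho}, $\|\rho(0)-\Theta_0(0)\|\le\delta_0$ with $\delta_0=C\ep$. Set
\[
\bar M=\max\big(M,\delta_0^{-\gamma/2}\big),\qquad\tau=c_1/\bar M .
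\]
We claim that there are a good time $\bar s\le C\ep^{\gamma^2/4}$, a reference shear $\Theta$ on $[\bar s,t_1]$ and a number $\bar\delta>0$ such that
\begin{equation}\label{claim}
\|\rho(t)-\Theta(t)\|\le\bar\delta\quad\text{on }[\bar s,t_1],\qquad\bar\delta^\gamma\le c_1\tau .
\end{equation}

If $M\le\delta_0^{-\gamma/2}$, take $\bar s=0$, $\Theta=\Theta_0$ and $\bar\delta=C\delta_0$. Proposition \ref{energy} gives the first inequality. The second reads $(C\delta_0)^\gamma\le c_1^2\delta_0^{\gamma/2}$, which holds for small $\ep_*$.

Suppose now that $M>\delta_0^{-\gamma/2}$. By taking $\ep_*$ small we can make $M$ larger than any given constant. Let $m=\lceil M^{\gamma/2}\rceil$ and
\[
d_n=\max(\delta_n,1/M),\qquad\delta_{n+1}=\delta_nd_n^\gamma .
\]
Then $d_n\le d_*$ and $\delta_n\le2^{-n}\delta_0$. Hence
\begin{equation}\label{time}
\sum_{n<m}d_n^\gamma\le C\delta_0^\gamma+2M^{-\gamma/2}\le C\ep^{\gamma^2/4}\le t_1/2 .
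\end{equation}
Starting from $(s_0,\Theta_0)$, we apply Lemma \ref{step} $m$ times. At step $n$ it gives a good time $s_{n+1}<s_n+d_n^\gamma$ and a function $\phi_n$, and we set
\[
\Theta_{n+1}(t)=\Theta_n(t)+e^{-(t-s_{n+1})\Lambda^\alpha}\phi_n .
\]
Then $\|\rho(s_{n+1})-\Theta_{n+1}(s_{n+1})\|\le\delta_{n+1}$. By \eqref{time} the times stay below $t_1/2$. Each $\Theta_n$ is a reference shear, because
\[
\|\Theta_n(t)-\cos y\|_{10}\le t_1+C\sum_j\delta_j^{3/4}\le\sigma .
\]
Take $\bar s=s_m$ and $\Theta=\Theta_m$. By Proposition \ref{energy},
\begin{equation}\label{expo}
\|\rho(t)-\Theta(t)\|\le\bar\delta:=C\,2^{-M^{\gamma/2}}\qquad\text{on }[\bar s,t_1].
\end{equation}
As $M$ is large, $\bar\delta^\gamma\le c_1^2/M=c_1\tau$. This proves the claim.

Since $\|\Theta(t)\|_{10}\le2^{-1/2}+\sigma\le1$, \eqref{claim} allows us to apply Lemma \ref{epsreg} at every good time of $[\bar s,t_1]$. Good times are dense, so $\|\rho(t)\|_{10}\le3$ on $[\bar s+\tau,t_1]$. Moreover $\bar s+\tau\le C_*\ep^{\gamma^2/4}$, with $C_*$ independent of $\ep_*$. By \eqref{rho}, $M/2\le\|\theta(t)\|\le M$ on this interval, and \eqref{m1} follows.

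Finally let $\ep=\ep_*$. If $M>\delta_0^{-\gamma/2}$, then \eqref{expo} gives \eqref{m2} for any $\kappa\le\gamma/2$. Otherwise $M\le C$, and \eqref{m2} is immediate. \qed

\subsection{Proof of Theorem \ref{main}}

Let $\kappa=\gamma^2/8$. We may assume that $\theta\not\equiv0$. By Proposition \ref{quot}, $q(t)\le1+\ep_*^2$ for $t\ge T_0$, where $T_0=C$ in the first case and $T_0=C/(\lambda-q_0)$ in the second. Apply Proposition \ref{near} with $\ep=\ep_*$ at every good time $s_0\ge T_0$. This gives \eqref{m1} and \eqref{m2} for all $t>T=T_0+t_1$.

If $q_0-1\le\ep^2\le\ep_*^2$, then $q(s_0)\le1+\ep^2$ at every good time. Proposition \ref{near} then gives \eqref{m1} for all $t>C_*\ep^{\gamma^2/4}$, and hence for all $t>C_*(q_0-1)^\kappa$.

In each case $\theta$ is locally bounded in $H^{10}$ on $(T,\infty)$. By \eqref{ws} it coincides with the strong solution issued from any good time of that interval. By \eqref{local} and the equation, it is smooth on $(T,\infty)\times\TT$. \qed

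\begin{thebibliography}{99}
\bibitem{Arn} V. I. Arnold, On an a priori estimate in the theory of hydrodynamical stability, Amer. Math. Soc. Transl. (2) 79 (1969).
\bibitem{BW} M. Beck, C. E. Wayne, Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013).
\bibitem{CV} L. Caffarelli, A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, Ann. of Math. 171 (2010).
\bibitem{Cal} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei, Z. Zhang, Asymptotic stability of the Kolmogorov flow at high Reynolds numbers, arXiv:2510.13181.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik, A. Zlato\v s, Diffusion and mixing in fluid flow, Ann. of Math. 168 (2008).
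\bibitem{CMT} P. Constantin, A. Majda, E. Tabak, Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar, Nonlinearity 7 (1994).
\bibitem{CW1} P. Constantin, J. Wu, Behavior of solutions of 2D quasi-geostrophic equations, SIAM J. Math. Anal. 30 (1999).
\bibitem{CW2} P. Constantin, J. Wu, Regularity of H\"older continuous solutions of the supercritical quasi-geostrophic equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).
\bibitem{CC} A. C\'ordoba, D. C\'ordoba, A maximum principle applied to quasi-geostrophic equations, Comm. Math. Phys. 249 (2004).
\bibitem{CZV} M. Coti Zelati, V. Vicol, On the global regularity for the supercritical SQG equation, Indiana Univ. Math. J. 65 (2016).
\bibitem{Dab} M. Dabkowski, Eventual regularity of the solutions to the supercritical dissipative quasi-geostrophic equation, Geom. Funct. Anal. 21 (2011).
\bibitem{FS} C. Foias, J.-C. Saut, Asymptotic behavior, as $t\to+\infty$, of solutions of Navier--Stokes equations and nonlinear spectral manifolds, Indiana Univ. Math. J. 33 (1984).
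\bibitem{Ju} N. Ju, Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space, Comm. Math. Phys. 251 (2004).
\bibitem{Kis} A. Kiselev, Nonlocal maximum principles for active scalars, Adv. Math. 227 (2011).
\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, Invent. Math. 167 (2007).
\bibitem{Laz1} O. Lazar, Global existence for the critical dissipative surface quasi-geostrophic equation, Comm. Math. Phys. 322 (2013).
\bibitem{Laz2} O. Lazar, Global and local existence for the dissipative critical SQG equation with small oscillations, J. Math. Fluid Mech. 17 (2015).
\bibitem{LZ} H. Li, W. Zhao, Metastability for the dissipative quasi-geostrophic equation and the non-local enhancement, arXiv:2107.10594.
\bibitem{LX} Z. Lin, M. Xu, Metastability of Kolmogorov flows and inviscid damping of shear flows, Arch. Ration. Mech. Anal. 231 (2019).
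\bibitem{MW} A. Majda, X. Wang, Nonlinear Dynamics and Statistical Theories for Basic Geophysical Flows, Cambridge University Press, 2006.
\bibitem{Res} S. Resnick, Dynamical problems in non-linear advective partial differential equations, Ph.D. thesis, University of Chicago, 1995.
\bibitem{Sil} L. Silvestre, Eventual regularization for the slightly supercritical quasi-geostrophic equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
\bibitem{WZ} D. Wei, Z. Zhang, Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method, Sci. China Math. 62 (2019).
\bibitem{WZZ} D. Wei, Z. Zhang, W. Zhao, Linear inviscid damping and enhanced dissipation for the Kolmogorov flow, Adv. Math. 362 (2020).
\end{thebibliography}
\end{document}
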